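\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm, right=3cm, bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\HIG}{{\rm HIG}}
\newcommand{\MIC}{{\rm MIC}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Fr}{{\rm Fr}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\title[Tensor Products and the Nonabelian Hodge Correspondence]{Tensor Products and the Nonabelian Hodge Correspondence in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how far the nonabelian Hodge correspondence in characteristic $p$ can be extended if it is to respect tensor products, as functoriality in the structure group requires. On a curve of genus at least two, we prove that no correspondence on Higgs bundles of rank at most four commutes with twisting by line bundles, whatever the prime $p$. More generally, a Higgs bundle of rank $r$ has an inverse Cartier transform compatible with tensor products up to rank $N$, where $r^2(r+4)\leq N\leq p$, if and only if it is nilpotent. In arbitrary dimension, the tensor categories of all Higgs sheaves and all flat sheaves on a smooth projective variety are equivalent if and only if its Frobenius morphism lifts modulo $p^2$. In that case we obtain a correspondence for every linear algebraic group, with no condition on nilpotency or on $p$.
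\end{abstract}

\maketitle

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext[1]{Key words: nonabelian Hodge correspondence, Cartier transform, tensor product, Frobenius lifting}
\footnotetext[2]{MSC2020: 14G17, 14H60, 14F10}

\section{Introduction}

There are two nonabelian Hodge correspondences in characteristic $p$. The one of Ogus--Vologodsky \cite{OV07} concerns nilpotent objects. It respects tensor products as long as the exponents stay below $p$, and Sheng--Sun--Wang \cite{SSW24} extended it to principal bundles by the exponential twisting of \cite{LSZ15}. The one of Groechenig \cite{Gro16} and Chen--Zhu \cite{CZ15} concerns arbitrary Higgs bundles on a curve, but it depends on a choice made over each point of the Hitchin base.

One would like a single correspondence with the advantages of both, defined on all Higgs bundles and compatible with change of structure group. For the homomorphisms ${\rm GL}_r\times{\rm GL}_s\to{\rm GL}_{rs}$, the second requirement is compatibility with tensor products. Simpson's correspondence over $\mathbb{C}$ has this property \cite{Sim92}. So does the $p$-adic correspondence of Faltings and Heuer \cite{Fal05,Heu25}, which applies to all Higgs bundles once a lifting of the variety and an exponential of the ground field are chosen. In characteristic $p$ the denominators of the exponential series cause trouble in exponent $p$, but it is natural to hope that nothing goes wrong while the rank is small compared with $p$.

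We show that this hope fails. There is a second obstruction, which comes from the zeros of the eigenvalues of the Higgs field and appears in a rank independent of $p$. On curves of genus at least two it makes nilpotency a necessary condition. We also determine all smooth projective varieties on which the full correspondence does exist.

\medskip

Here are the precise statements. Let $k$ be an algebraically closed field of characteristic $p>0$, let $X$ be a smooth connected projective variety over $k$, and let $F:X\to X'$ be the relative Frobenius morphism. We consider the categories
\begin{itemize}
\item $\HIG(X')$ of coherent Higgs sheaves on $X'$;
\item $\MIC(X)$ of coherent sheaves on $X$ with an integrable connection.
\end{itemize}

Suppose first that $X$ is a curve. By an \emph{inverse Cartier transform} on a category of Higgs bundles we mean any fully faithful additive functor $\Phi$ to flat bundles which preserves ranks and agrees with Cartier descent on line bundles with zero Higgs field. It is \emph{multiplicative} if there are natural isomorphisms $\Phi(E)\otimes\Phi(E')\cong\Phi(E\otimes E')$ whenever both sides are defined, and it \emph{commutes with twisting} if this holds for $E$ of rank one (Definition \ref{defn_transform}). We assume no compatibility with Hitchin morphisms, with families, or with a lifting of $X$.

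\begin{thm}[Theorem \ref{thm_rank_four}]\label{thm_A}
Let $X$ be a curve of genus at least two, in any characteristic $p$. No inverse Cartier transform on the Higgs bundles of rank at most four commutes with twisting.
\end{thm}

For a Higgs bundle $E$, let $\langle E\rangle_N$ be the category of Higgs bundles of rank at most $N$ which are generically subquotients of direct sums of tensor powers of $E$. The next theorem shows that every non-nilpotent Higgs bundle is obstructed by itself.

\begin{thm}[Theorem \ref{thm_nilpotent}]\label{thm_B}
Let $X$ be a curve of genus at least two, let $E$ be a Higgs bundle of rank $r$ on $X'$, and suppose that $r^2(r+4)\leq N\leq p$. Then $\langle E\rangle_N$ admits a multiplicative inverse Cartier transform if and only if $E$ is nilpotent.
\end{thm}

We sketch the proof for a Higgs line bundle $(\cO,a)$. Its $p$-th tensor power is trivial, and this determines a global differential form $\eta$ such that $\eta-C\eta$ is a nonzero multiple of $a$, where $C$ is the Cartier operator. The graphs of the multiples of $a$ in the cotangent bundle all meet over the zeros of $a$. Applying $\Phi$ to unions of at most $n+2$ of these graphs gives gluing data at each zero. If the data are invariant under translation, an interpolation argument shows that $\eta$ vanishes to order at least $nm-1$ wherever $a$ vanishes to order $m$. Then $\eta$ has too many zeros.

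Now let $X$ have any dimension. It is called \emph{Frobenius liftable} if it lifts to $W_2(k)$ together with its Frobenius morphism.

\begin{thm}[Theorem \ref{thm_liftable} and Corollary \ref{cor_G}]\label{thm_C}
The symmetric monoidal categories $\HIG(X')$ and $\MIC(X)$ are equivalent if and only if $X$ is Frobenius liftable. In this case the categories of $G$-Higgs bundles on $X'$ and of flat $G$-bundles on $X$ are equivalent for every linear algebraic group $G$, compatibly with all homomorphisms of groups.
\end{thm}

The equivalence depends on a Frobenius lifting and on an additive section of the map $c\mapsto c-c^p$ of $k$, which plays the role of the exponential in the $p$-adic theory. Smooth projective toric varieties and ordinary abelian varieties are Frobenius liftable, and varieties of positive Kodaira dimension are not (see \cite{MS87,AWZ21}).

\medskip

We close with some comments on earlier work and on the scope of the results.

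The correspondences of \cite{Gro16,CZ15} rest on the fact that the Azumaya algebra of differential operators splits on every spectral curve; see also \cite{BB07}, and \cite{dCGZ22} for the splittings which preserve semistability. In this language, the proof of Theorem \ref{thm_A} shows that the splittings cannot be chosen compatibly with both restriction to subcurves and translation by one-forms.

For nilpotent objects, the correspondence attached to a Frobenius lifting is the local Cartier transform of \cite[Theorem 2.11]{OV07}, and the formula \eqref{eq_zeta} below is taken from there; see also \cite{GLQ10}. The link between Frobenius liftings and splittings of the de Rham gerbe is discussed in \cite{Ter26} and \cite[\S 2.3]{Bha26}, and we claim no novelty for it. Theorem \ref{thm_C} adds the non-nilpotent objects in one direction and allows an arbitrary abstract equivalence in the other. Frobenius twists inside $p$-th symmetric powers were used by Petrov \cite{Pet23} to obstruct decompositions of the de Rham complex, and our use of them is in the same spirit.

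Two limitations should be stated. We do not decide whether the Chen--Zhu correspondence, with no functoriality required, extends to every $W_2(k)$-liftable variety of higher dimension. Also, the proofs of Theorems \ref{thm_A} and \ref{thm_B} use maps between bundles of different degrees, so they say nothing about functors defined only on semistable objects of degree zero.

\section{Preliminaries}\label{sect_prel}

\subsection{Higgs sheaves and flat sheaves}

Since $k$ is perfect, we identify $\cO_{X'}$ with the subring of $p$-th powers in $\cO_X$. For a local function $z$ on $X$, we write $z'$ for $z^p$ regarded as a function on $X'$. If the $z_i$ are local coordinates on $X$, with dual vector fields $\partial_i$, then the $z_i'$ are local coordinates on $X'$. A Higgs sheaf on $X'$ is an $\cO_{X'}$-coherent module over $\Sym T_{X'}$. The $p$-curvature of an integrable connection $\nabla$ is
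\[
\psi=\sum_i(\nabla_{\partial_i})^p\,dz_i'.
\]
It defines an action of $\Sym T_{X'}$ by horizontal endomorphisms.

\begin{thm}[{Cartier descent, \cite[Theorem 5.1]{Kat70}}]\label{thm_descent}
The functor $E\mapsto(F^*E,\nabla^{\rm can})$ is an equivalence from quasi-coherent sheaves on $X'$ to quasi-coherent sheaves on $X$ with an integrable connection of $p$-curvature zero. Its inverse takes horizontal sections.
\end{thm}

Let $B$ be a commutative quasi-coherent $\cO_{X'}$-algebra, possibly defined only locally on $X'$. A \emph{flat $B$-module} will mean a quasi-coherent module over $\cO_X\otimes_{\cO_{X'}}B$ with a $B$-linear integrable connection. If $w=\sum w_i\,dz_i$ is a closed form with coefficients in $\cO_X\otimes B$, then Jacobson's formula gives
\begin{equation}\label{eq_pcurv}
\psi(d+w)=\sum_i\big(w_i^p+\partial_i^{p-1}w_i\big)\,dz_i'\in B\otimes\Omega_{X'}.
\end{equation}

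\begin{lem}\label{lem_morita}
Let $L$ be a flat $B$-module which is invertible over $\cO_X\otimes B$, with $p$-curvature $\lambda\in B\otimes\Omega_{X'}$. Then $I\mapsto I\otimes_BL$ is an equivalence from quasi-coherent $B$-modules to flat $B$-modules whose $p$-curvature is multiplication by $\lambda$. Its inverse takes horizontal homomorphisms from $L$.
\end{lem}

\begin{proof}
The $p$-curvatures add under tensor product over $\cO_X\otimes B$. Tensor with $L^{-1}$ and apply Theorem \ref{thm_descent}, keeping track of the action of $B$.
\end{proof}

\subsection{Inverse Cartier transforms}

In this subsection $X$ is a curve. A full subcategory $\cC\subseteq\HIG(X')$ consisting of bundles is \emph{admissible} if it contains $(\cO_{X'},0)$ and, together with any object, all Higgs bundles with an isomorphic generic fiber. The Higgs bundles of rank at most $N$ form an admissible category, and so does $\langle E\rangle_N$, where we include the tensor power $E^{\otimes0}$.

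\begin{defn}\label{defn_transform}
An \emph{inverse Cartier transform} on an admissible category $\cC$ is a fully faithful functor $\Phi:\cC\to\MIC(X)$ such that
\begin{itemize}
\item $\Phi$ is additive on morphisms;
\item $\Phi$ takes a bundle to a bundle of the same rank;
\item on line bundles with zero Higgs field, $\Phi$ is isomorphic to the functor of Theorem \ref{thm_descent}.
\end{itemize}
It is \emph{multiplicative} if there are isomorphisms
\[
\mu_{E,E'}:\Phi(E)\otimes\Phi(E')\xrightarrow{\ \cong\ }\Phi(E\otimes E'),
\]
natural in both variables, for all $E,E'\in\cC$ with $E\otimes E'\in\cC$. It \emph{commutes with twisting} if there are such isomorphisms for $E$ of rank one. No associativity or symmetry is imposed on $\mu$.
\end{defn}

The basic example is the following. Recall that every smooth projective curve lifts to $W_2(k)$, and that a Higgs field $\theta$ on a curve has exponent $\leq e$ if $\theta^{e+1}=0$.

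\begin{thm}[{\cite[Theorem 2.8]{OV07}, \cite{LSZ15}}]\label{thm_OV}
A $W_2(k)$-lifting of $X'$ determines an equivalence $C^{-1}$ from nilpotent Higgs bundles of exponent $\leq p-1$ to flat bundles with nilpotent $p$-curvature of exponent $\leq p-1$. It preserves ranks and extends Cartier descent. There are natural isomorphisms $C^{-1}(E)\otimes C^{-1}(E')\cong C^{-1}(E\otimes E')$ when the exponents of $E$ and $E'$ add up to at most $p-1$.
\end{thm}

\section{An Obstruction at the Zeros of a One-Form}\label{sect_obstruction}

Let $X$ be a curve of genus $g\geq2$. We fix
\begin{itemize}
\item a finite separable morphism $\pi:Y\to X'$ from a smooth connected projective curve;
\item a nonzero section $a\in H^0(Y,\pi^*\Omega_{X'})$, whose image in $H^0(Y,\Omega_Y)$ we denote by $\bar a$;
\item an integer $n$ with $2\leq n\leq p$, and an additive subgroup $\Gamma\subseteq k$ which contains $1$ and has more than $n$ elements.
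\end{itemize}
The form $\bar a$ is nonzero because $\pi$ is separable. Zeros of $a$ always mean its zeros as a section of $\pi^*\Omega_{X'}$, and there is at least one because $g\geq2$.

For a nonempty finite subset $J\subseteq\Gamma$, let $B_J\subseteq\cO_Y^J$ be the $\cO_Y$-subalgebra generated by the tuples $(c\,a(v))_{c\in J}$, where $v$ is a local vector field on $X'$. It is the structure sheaf of the union of the graphs of the sections $ca$. Multiplication by $(ca)_{c\in J}$ makes
\[
E_J:=\pi_*B_J
\]
a Higgs bundle on $X'$. We write $E_c$ for $E_{\{c\}}$, and likewise for other objects indexed by $J$. All sets $J$ below have at most $n+2$ elements.

Let $\cC$ be an admissible category which contains all the $E_J$ and all the $E_c\otimes E_J$. Let $\Phi$ be an inverse Cartier transform on $\cC$. We assume either that $\Phi$ is multiplicative, or that $\pi$ is the identity and $\Phi$ commutes with twisting. Denote by $C_Y$ the $p^{-1}$-linear Cartier operator on $\Omega_Y$. This section is devoted to the following statement.

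\begin{prop}\label{prop_key}
There are a constant $\varepsilon\in k^\times$ and forms $\eta_c\in H^0(Y,\Omega_Y)$, for $c\in\Gamma$, such that
\[
\eta_c-C_Y\eta_c=\varepsilon c\,\bar a,
\]
and such that the following holds at every zero $y$ of $a$, of order $m$:
\begin{enumerate}
\item if $n<p$, then $\ord_y\eta_c\geq nm-1$;
\item if $n=p=2$, then $\ord_y(\eta_c-c^2\eta_1)\geq 2m-1$.
\end{enumerate}
\end{prop}

\subsection{Rational maps}

We write $\sHom$ for the sheaf of morphisms of Higgs bundles or of flat bundles. In both cases it is a locally free sheaf on $X'$. A \emph{rational map} is an element of its generic fiber.

\begin{lem}\label{lem_local}
The functor $\Phi$ extends to rational maps and induces isomorphisms of $\cO_{X'}$-modules
\[
\sHom(E,E')\xrightarrow{\ \cong\ }\sHom(\Phi E,\Phi E').
\]
The isomorphisms $\mu$ are natural with respect to rational maps.
\end{lem}

\begin{proof}
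Let $D$ be an effective divisor on $X'$. A section $f\in H^0(\cO_{X'}(D))$ gives a morphism $f_E:E\to E(D)$, and naturality of $\mu$ in the first variable gives
\[
\Phi(f_E)\circ\mu_{\cO,E}=\mu_{\cO(D),E}\circ(f\otimes{\rm id}_{\Phi E}).
\]
Let $\iota_E:E\to E(D)$ be the inclusion, which is the case $f=1$. The formula shows that $\Phi(\iota_E)$ is generically an isomorphism, that it identifies $\Phi(E(D))$ with $(\Phi E)(F^*D)$, and that $\Phi(f_E)=f\,\Phi(\iota_E)$.

Every rational map $u$ from $E$ to $E'$ comes from a morphism $u_D:E\to E'(D)$ for some $D$. Put $\Phi(u)=\Phi(\iota_{E'})^{-1}\Phi(u_D)$. This is independent of $D$ and respects composition. By the previous paragraph it is linear over $k(X')$, and by full faithfulness it gives bijections
\[
H^0\big(\sHom(E,E')(D)\big)\to H^0\big(\sHom(\Phi E,\Phi E')(D)\big).
\]
Take the union over all $D$ supported outside a given open set to obtain the first assertion. The second holds because every rational map has the form $\iota_{E'}^{-1}u_D$.
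\end{proof}

\subsection{The flat bundles attached to $a$}

Put $M_J=\Phi(E_J)$. By Lemma \ref{lem_local}, the algebra $B_J$ acts on $M_J$ by horizontal endomorphisms. In particular $M_J$ is a module over
\[
\cO_Z:=\cO_X\otimes_{\cO_{X'}}\cO_Y
\]
with an $\cO_Y$-linear connection, and $\Phi$ identifies the sheaves of $\cO_Y$-linear morphisms on the two sides. The projections $E_J\to E_c$ decompose the generic fiber of $E_J$ into a direct sum. Hence they induce an inclusion
\[
M_J\subseteq\bigoplus_{c\in J}M_c,
\]
which is generically an equality, and $B_J$ acts diagonally. An $\cO_Y$-linear morphism of Higgs bundles $E_J\to E_{J'}$, where $J'\subseteq J$, is $B_J$-linear. Therefore
\begin{equation}\label{eq_hom}
\sHom_{\cO_Y}(M_J,M_{J'})=B_{J'}\cdot{\rm pr}\qquad(J'\subseteq J),
\end{equation}
where ${\rm pr}$ is the projection.

\begin{lem}\label{lem_line}
Each $M_c$ is an invertible $\cO_Z$-module. There is a constant $\varepsilon\in k^\times$ such that $M_c$ has $p$-curvature $\varepsilon ca$ for all $c\in\Gamma$.
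\end{lem}

\begin{proof}
Since $\Phi$ preserves ranks, $M_c$ is locally free of rank $p$ over $\cO_Y$. Its fiber at a closed point of $Y$ is a $p$-dimensional module over $k[z]/(z^p)$, with an operator $\partial$ such that $[\partial,z]=1$. If $z^j$ acted as zero with $0<j<p$, so would $jz^{j-1}$. Hence $z^{p-1}$ acts nontrivially, and the fiber is free of rank one. By Nakayama's lemma $M_c$ is invertible.

Let $a_c\in H^0(Y,\pi^*\Omega_{X'})$ be the $p$-curvature of $M_c$. We have $a_0=0$, because $E_0$ is generically a direct sum of copies of $(\cO_{X'},0)$. The $p$-curvature acts on $M_J$ by $\cO_Y$-linear endomorphisms, so \eqref{eq_hom} shows that $(a_c(v))_{c\in J}$ lies in $B_J$ for every local vector field $v$. For $J=\{0,c\}$ this says that $a_c/a$ is a regular function on $Y$. Thus $a_c=\varepsilon(c)a$ with $\varepsilon(c)\in k$.

Now take $J=\{0,1,c\}$ and work at a zero of $a$. Let $v$ generate $T_{X'}$ there, and put $b=a(v)$. There is a polynomial $Q$ over the local ring of $Y$ with
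\[
Q(0)=0,\qquad Q(b)=\varepsilon(1)b,\qquad Q(cb)=\varepsilon(c)b.
\]
Dividing by $b$ and reducing modulo the maximal ideal, we get $\varepsilon(c)=c\,\varepsilon(1)$. Finally, if $\varepsilon:=\varepsilon(1)$ were zero, then $M_0$ and $M_1$ would be generically isomorphic by Lemma \ref{lem_morita}. This contradicts Lemma \ref{lem_local}, because $E_0$ and $E_1$ are not.
\end{proof}

Reindexing the factors identifies $B_J$ with $B_{c+J}$, so multiplication defines a morphism $E_c\otimes E_J\to E_{c+J}$. It generates, over $B_J$, the sheaf of all $\cO_Y$-bilinear morphisms between these Higgs bundles. Applying $\Phi$ and $\mu$, and using Lemma \ref{lem_local}, we obtain a horizontal map
\begin{equation}\label{eq_mult}
\mu_{c,J}:M_c\otimes_{\cO_Z}M_J\longrightarrow M_{c+J}
\end{equation}
which generates, over $B_J$, the sheaf of all horizontal $\cO_Z$-linear maps from its source to its target. By naturality it is the restriction of $\bigoplus_{c'\in J}\mu_{c,c'}$. The source and the target of $\mu_{c,c'}$ are invertible and have the same $p$-curvature, so they are locally isomorphic by Lemma \ref{lem_morita}. It follows that
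\[
\mu_{c,c'}:M_c\otimes_{\cO_Z}M_{c'}\xrightarrow{\ \cong\ }M_{c+c'}
\]
is an isomorphism.

\subsection{The structure at a zero of $a$}\label{subsect_zero}

Let $y$ be a zero of $a$ of order $m$, and let $R=\widehat{\cO}_{Y,y}=k[[t]]$. Choose a uniformizer $z$ of $X$ at the point over $\pi(y)$, and write
\[
\varepsilon a=\alpha\,dz',\qquad \alpha\in t^mR^\times.
\]
A hat will denote the tensor product with $R$ over $\cO_Y$. This operation commutes with the formation of $\sHom_{\cO_Y}$, which is the kernel of a map of coherent $\cO_Y$-modules. We have
\[
\widehat B_J=R[T]\Big/\prod_{c\in J}(T-c\alpha),\qquad T=(c\alpha)_{c\in J}.
\]
This is a complete local Gorenstein ring of dimension one, and $\widehat M_J$ has $p$-curvature $T\,dz'$. The additive power series
\[
P(T)=-\sum_{i\geq0}(z')^{p^i-1}T^{p^i}
\]
satisfies $(z')^{p-1}P^p-P=T$. By \eqref{eq_pcurv}, the connection $d+z^{p-1}P(T)\,dz$ on $\cO_X\otimes\widehat B_J$ also has $p$-curvature $T\,dz'$. Under the resulting equivalence of Lemma \ref{lem_morita}, $\widehat M_J$ corresponds to the $\widehat B_J$-module
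\[
I_J=\big\{f\in\widehat M_J \ \big|\ \nabla f=z^{p-1}P(T)f\,dz\big\}\ \subseteq\ \bigoplus_{c\in J}I_c .
\]

\begin{lem}\label{lem_free}
The $\widehat B_J$-module $I_J$ is free of rank one. The projections $I_J\to I_{J'}$ are surjective, and $\mu_{c,J}$ induces an isomorphism $I_c\otimes_RI_J\to I_{c+J}$.
\end{lem}

\begin{proof}
Write $B=\widehat B_J$. The module $I_J$ is isomorphic to a fractional ideal $I$ of $B$, and $(I:I)=B$ by \eqref{eq_hom}. Every fractional ideal of a one-dimensional Gorenstein ring is reflexive \cite{Bas63}. Putting $I^*=(B:I)$, we find
\[
(B:II^*)=((B:I^*):I)=(I:I)=B.
\]
Hence $II^*=B$, so $I$ is invertible and therefore free.

By \eqref{eq_hom}, the projection generates ${\rm Hom}_B(I_J,I_{J'})$ over $\widehat B_{J'}$. This module contains a surjection, so the projection is surjective. Since $P$ is additive, $\mu_{c,J}$ maps $I_c\otimes_RI_J$ to $I_{c+J}$. Both modules are free of rank one over $B$, and by \eqref{eq_mult} this map generates the module of homomorphisms between them. Hence it is an isomorphism.
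\end{proof}

Choose a generator $f_c$ of $I_c$ for each $c\in\Gamma$, and define $h(c,c')\in R^\times$ by
\[
\mu_{c,c'}(f_c\otimes f_{c'})=h(c,c')f_{c+c'}.
\]
We study the logarithmic derivatives of these units in the $k$-vector space
\[
A=R\,dt\,/\,t^{nm-1}R\,dt.
\]
Call a function from a subset of $k$ to $A$ \emph{small} if it is given by a polynomial of degree less than $n$ with coefficients in $A$. Any values at $n$ distinct points are taken by exactly one such polynomial.

\begin{lem}\label{lem_interpolation}
There is a function $U:\Gamma\to A$ such that, for every $c\in\Gamma$, the expression
\[
H(c,c'):=\dlog h(c,c')+U(c)+U(c')-U(c+c')
\]
is a small function of $c'\in\Gamma$.
\end{lem}

\begin{proof}
By Lemma \ref{lem_free}, a generator of $I_J$ has the form $(u_{J,c}f_c)_{c\in J}$ with $u_{J,c}\in R^\times$. Put $U_J(c)=\dlog u_{J,c}\in A$. A change of generator multiplies $u_{J,c}$ by $Q(c\alpha)$, where $Q\in R[T]$ has a unit as its constant term. Expand in powers of $c$. The coefficient of $c^i$ in $Q(c\alpha)^{\pm1}$ lies in $t^{im}R$, so the coefficient of $c^i$ in $\dlog Q(c\alpha)$ has order at least $im-1$. Thus $c\mapsto\dlog Q(c\alpha)$ is small, and $U_J$ is well defined modulo small functions. Lemma \ref{lem_free} now gives, modulo small functions,
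\begin{equation}\label{eq_compatible}
U_J|_{J'}\equiv U_{J'},\qquad\quad U_{c+J}(c+c')\equiv U_J(c')+\dlog h(c,c')\quad(c'\in J).
\end{equation}

Fix $J_0\subseteq\Gamma$ with $n$ elements. There is a unique function $U$ on $\Gamma$ which vanishes on $J_0$ and satisfies $U|_J\equiv U_J$ for all $J\supseteq J_0$ with $n+1$ elements. We claim that $U|_J\equiv U_J$ for every $J$ with $n+1$ elements, and argue by induction on $|J_0\setminus J|$. Suppose that $c_0\in J_0\setminus J$. Then $J\setminus J_0$ contains two distinct elements $c_1,c_2$. Put $J^+=J\cup\{c_0\}$. By induction and \eqref{eq_compatible}, the function $U_{J^+}-U$ is small on $J^+\setminus\{c_1\}$ and on $J^+\setminus\{c_2\}$. These two sets have $n$ elements in common, so the two polynomials coincide. Hence $U_{J^+}-U$ is small on $J^+$, and the claim follows.

By the claim and the second relation in \eqref{eq_compatible}, the function $H(c,\cdot)$ is small on every subset of $\Gamma$ with $n+1$ elements. It is therefore small on $\Gamma$.
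\end{proof}

\begin{lem}\label{lem_sum}
Put $\Sigma(c)=\sum_{j\in\mathbb{F}_p}\dlog h(c,jc)\in A$. If $n<p$, then $\Sigma(c)=0$. If $n=p=2$, then $\Sigma(c)=c^2\Sigma(1)$.
\end{lem}

\begin{proof}
The terms involving $U$ cancel in $\sum_jH(c,jc)$, so this sum equals $\Sigma(c)$. If $n<p$, then $H(c,jc)$ is a polynomial in $j$ of degree at most $p-2$, and its sum over $\mathbb{F}_p$ is zero.

Suppose that $n=p=2$. The horizontal automorphisms of an invertible $\cO_Z$-module are the global units of $\cO_Y$, which are constant. Hence $h(c,c')/h(c',c)$ is constant, and $H$ is symmetric. For the same reason, the horizontal trivialization of $M_0$ defined by $\mu_{c,0}$ is independent of $c$ up to a constant. Thus $H(c,0)=\beta$ does not depend on $c$. By Lemma \ref{lem_interpolation} we can write $H(c,c')=\beta+c'\gamma(c)$, and symmetry gives $\gamma(c)=c\gamma(1)$. Therefore $\Sigma(c)=H(c,0)+H(c,c)=c^2\gamma(1)$.
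\end{proof}

\subsection{A global differential form}

\begin{proof}[Proof of Proposition \ref{prop_key}]
Composing the maps $\mu_{c,jc}$ for $j=0,\dots,p-1$, we obtain a horizontal isomorphism $M_c^{\otimes p}\otimes M_0\cong M_0$, where the tensor products are over $\cO_Z$. This amounts to a horizontal trivialization
\[
\tau_c:M_c^{\otimes p}\xrightarrow{\ \cong\ }\cO_Z.
\]
Let $z$ be a local coordinate on $X$ and let $f$ be a local generator of $M_c$. Write $\nabla f=wf\,dz$. The section $f^{\otimes p}$ is horizontal, so $\nu=\tau_c(f^{\otimes p})$ is a unit of $\cO_Y$. All $p$-th powers in $\cO_Z$ lie in $\cO_Y$, so we can define
\begin{equation}\label{eq_eta}
\eta_c=w^p\,dz'-\dlog\nu\ \in\ \Omega_Y.
\end{equation}

Any local section of $\cO_Z$ can be written as $b=\sum_{i<p}b_iz^i$ with $b_i\in\cO_Y$. Then $b^p=\sum b_i^p(z')^i$, and therefore
\begin{equation}\label{eq_power}
d(b^p)=(\partial b/\partial z)^p\,dz'\qquad\text{in }\Omega_Y.
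\end{equation}
If $f$ is replaced by $bf$, then \eqref{eq_power} shows that $w^p\,dz'$ and $\dlog\nu$ both change by $\dlog(b^p)$. Applied to a second coordinate, \eqref{eq_power} shows that $w^p\,dz'$ does not depend on $z$. Hence \eqref{eq_eta} defines a global form $\eta_c\in H^0(Y,\Omega_Y)$.

Write $w=\sum_{i<p}w_iz^i$. Then $C_Y(w^p\,dz')=w_{p-1}\,dz'$, while $C_Y$ fixes $\dlog\nu$. Since $\partial^{p-1}w/\partial z^{p-1}=-w_{p-1}$, formula \eqref{eq_pcurv} and Lemma \ref{lem_line} give
\[
\eta_c-C_Y\eta_c=(w^p-w_{p-1})\,dz'=\varepsilon c\,\bar a.
\]

Finally, let $y$ be a zero of $a$ of order $m$. We compute $\eta_c$ in the completion at $y$, using the generator $f_c$ of \S\ref{subsect_zero}. In this case $w=z^{p-1}P(c\alpha)$, so $w^p\in t^{pm}R$, and $\nu=\prod_jh(c,jc)$. As $n\leq p$, the image of $\eta_c$ in $A$ is $-\Sigma(c)$. Both assertions now follow from Lemma \ref{lem_sum}.
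\end{proof}

\section{Nilpotent and Non-nilpotent Higgs Bundles on Curves}

In this section $X$ is a curve of genus $g\geq2$. We apply Proposition \ref{prop_key} first to a one-form with a multiple zero, and then to an eigenvalue of an arbitrary Higgs field.

\begin{thm}\label{thm_rank_four}
No inverse Cartier transform on the category of Higgs bundles of rank at most four commutes with twisting.
\end{thm}

\begin{proof}
There is a nonzero form $a\in H^0(X',\Omega_{X'})$ with a multiple zero. Indeed, $H^0(\Omega_{X'}(-2x))\neq0$ for every point $x$ if $g\geq3$, and for a ramification point $x$ of the hyperelliptic map if $g=2$. Write ${\rm div}(a)=\sum m_y\,y$. Then
\begin{equation}\label{eq_degree}
\sum_{m_y>0}(2m_y-1)>\sum_y m_y=2g-2.
\end{equation}

Suppose that such a transform exists. Take $Y=X'$, $n=2$ and $\Gamma=k$. The bundles $E_J$ and $E_c\otimes E_J$ have rank at most four, so Proposition \ref{prop_key} applies. If $p$ is odd, then $\eta_1=0$ by \eqref{eq_degree}, which contradicts $\eta_1-C_Y\eta_1=\varepsilon a$. If $p=2$, then \eqref{eq_degree} gives $\eta_c=c^2\eta_1$. Hence
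\[
c^2\eta_1-c\,C_Y\eta_1=\varepsilon c\,a\qquad\text{for all }c\in k.
\]
Comparing the coefficients of $c^2$ gives $\eta_1=0$, and we reach the same contradiction.
\end{proof}

\begin{thm}\label{thm_nilpotent}
Let $E$ be a Higgs bundle of rank $r\geq1$ on $X'$.
\begin{enumerate}
\item If $E$ is not nilpotent, $p>r+2$ and $N\geq r^2(r+4)$, then $\langle E\rangle_N$ admits no multiplicative inverse Cartier transform.
\item If $E$ is nilpotent and $1\leq N\leq p$, then $\langle E\rangle_N$ admits one.
\end{enumerate}
In particular, for $r^2(r+4)\leq N\leq p$, such a transform exists if and only if $E$ is nilpotent.
\end{thm}

\begin{proof}
(1) The spectral curve of $E$ has an irreducible component other than the zero section. Let $Y$ be the normalization of this component with its reduced structure, let $d\leq r$ be the degree of $\pi:Y\to X'$, and let $a\neq0$ be the tautological section of $\pi^*\Omega_{X'}$. The morphism $\pi$ is separable because $d<p$. A spectral curve of degree $d$ has arithmetic genus $d^2(g-1)+1$, so
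\[
\deg\Omega_Y\leq d^2(2g-2).
\]

Take $n=d+2$ and $\Gamma=\mathbb{F}_p$, so that $n<p$. Generically, $E_1$ is a subquotient of $E$, and $E_0$ is a direct sum of copies of the unit object. For $0<c<p$, multiplication makes $E_c$ a quotient of $E_1^{\otimes c}$. The bundles $E_J$ are generically direct sums of the $E_c$, and the rank of $E_c\otimes E_J$ is at most $d^2(d+4)$. Hence all the $E_J$ and $E_c\otimes E_J$ lie in $\langle E\rangle_N$.

If a multiplicative transform existed, Proposition \ref{prop_key} would give a form $\eta_1$ with $\eta_1-C_Y\eta_1\neq0$ which vanishes on a divisor of degree
\[
\sum_{m_y>0}(nm_y-1)\geq(n-1)\sum_y m_y=(d+1)\,d\,(2g-2)>\deg\Omega_Y,
\]
where ${\rm div}(a)=\sum m_y\,y$. This is impossible.

(2) Every object of $\langle E\rangle_N$ is nilpotent, and its exponent is smaller than its rank. If two objects have ranks $r_1$ and $r_2$ with $r_1r_2\leq N$, then their exponents add up to at most $r_1+r_2-2\leq r_1r_2-1\leq p-1$. So Theorem \ref{thm_OV} provides the transform.
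\end{proof}

\section{Higgs Sheaves and Flat Sheaves on Frobenius Liftable Varieties}

In this section $X$ is a smooth connected projective variety of any dimension. Let $Z^1\subseteq F_*\Omega_X$ be the sheaf of closed forms. The $\cO_{X'}$-linear Cartier operator is
\[
C:Z^1\to\Omega_{X'},\qquad \sum_iw_i\,dz_i\mapsto-\sum_i\partial_i^{p-1}w_i\,dz_i'.
\]
We use the following criterion, which is due to Nori and Srinivas.

\begin{thm}[{\cite[Appendix]{MS87}, see also \cite[\S 3]{AWZ21}}]\label{thm_NS}
The variety $X$ is Frobenius liftable if and only if $C:Z^1\to\Omega_{X'}$ has an $\cO_{X'}$-linear section.
\end{thm}

\begin{thm}\label{thm_liftable}
The symmetric monoidal categories $\HIG(X')$ and $\MIC(X)$ are equivalent if and only if $X$ is Frobenius liftable. In this case there is a $k$-linear symmetric monoidal equivalence $\Phi$ such that $\Phi(E,\theta)$ has underlying sheaf $F^*E$ and $p$-curvature $F^*\theta$.
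\end{thm}

We construct $\Phi$ in \S\ref{subsect_construction} and prove the converse in \S\ref{subsect_converse}.

\subsection{Construction of the correspondence}\label{subsect_construction}

Choose an $\mathbb{F}_p$-linear section $\sigma:k\to k$ of the surjection $c\mapsto c-c^p$.

\begin{lem}\label{lem_section}
For every finite dimensional $k$-vector space $W$ with a $p$-linear endomorphism $\varphi$, there is an additive map $s:W\to W$ with $(1-\varphi)s={\rm id}$. These maps commute with all $k$-linear maps that commute with $\varphi$.
\end{lem}

\begin{proof}
There is a functorial decomposition $W=W_{\rm nil}\oplus(W^{\varphi=1}\otimes_{\mathbb{F}_p}k)$, with $\varphi$ nilpotent on $W_{\rm nil}$. Take $s=\sum_{i\geq0}\varphi^i$ on the first summand and $s={\rm id}\otimes\sigma$ on the second.
\end{proof}

Suppose that $X$ is Frobenius liftable, and let $\zeta:\Omega_{X'}\to Z^1$ be a section of $C$. For $w=\sum w_i\,dz_i\in\Omega_X$, let $w^{(p)}=\sum w_i^p\,dz_i'$ be its pullback under the projection $X'\to X$. For a coherent commutative $\cO_{X'}$-algebra $B$, the formula
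\[
\varphi(b\otimes\omega)=b^p\otimes\zeta(\omega)^{(p)}
\]
defines a $p$-linear endomorphism of $B\otimes\Omega_{X'}$, functorial in $B$. For a section $\kappa$ of $B\otimes\Omega_{X'}$, the connection $d-\zeta(\kappa)$ on $\cO_X\otimes B$ is integrable, and \eqref{eq_pcurv} gives
\begin{equation}\label{eq_zeta}
\psi(d-\zeta(\kappa))=\kappa-\varphi(\kappa).
\end{equation}
Since $X'$ is projective, $H^0(X',B\otimes\Omega_{X'})$ is finite dimensional, and Lemma \ref{lem_section} applies to it.

Let $(E,\theta)$ be a Higgs sheaf. Choose a coherent commutative algebra $B$ acting on $E$, together with a section $\lambda\in H^0(X',B\otimes\Omega_{X'})$ which induces $\theta$. For example, one can take the image $\bar B$ of $\Sym T_{X'}$ in the endomorphism sheaf of $E$. Define
\[
\Phi(E,\theta)=\big(F^*E,\ \nabla^{\rm can}-\zeta(s(\lambda))\big).
\]
This does not depend on $(B,\lambda)$. Indeed, if $B_0\subseteq B$ is the subalgebra generated by the values of $\lambda$, then the maps $B\leftarrow B_0\to\bar B$ match the three sections $\lambda$, and they commute with $s$. By \eqref{eq_zeta}, the $p$-curvature of $\Phi(E,\theta)$ is $F^*\theta$.

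Let $\mathcal{I}\subseteq\Sym T_{X'}$ be an ideal whose quotient $B$ is $\cO_{X'}$-coherent, and let $\lambda$ be the tautological section. Apply Lemma \ref{lem_morita} to $L=(\cO_X\otimes B,\,d-\zeta(s(\lambda)))$. It shows that $\Phi$ is an equivalence from the Higgs sheaves killed by $\mathcal{I}$ to the flat sheaves on which $\mathcal{I}$ acts as zero through the $p$-curvature. Any finite set of objects on either side is killed by such an ideal. Hence $\Phi$ is an equivalence.

If $(B,\lambda)$ and $(B',\lambda')$ are choices for $E$ and $E'$, then $(B\otimes B',\,\lambda\otimes1+1\otimes\lambda')$ is a choice for $E\otimes E'$. Additivity and functoriality of $s$ give
\[
s(\lambda\otimes1+1\otimes\lambda')=s(\lambda)\otimes1+1\otimes s(\lambda').
\]
Thus the canonical isomorphism $F^*E\otimes F^*E'\cong F^*(E\otimes E')$ is horizontal, and $\Phi$ is symmetric monoidal.

\subsection{Necessity of a Frobenius lifting}\label{subsect_converse}

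Let $\Phi:\HIG(X')\to\MIC(X)$ be any symmetric monoidal equivalence. It is exact, because both categories are abelian. In both categories the dualizable objects are the locally free ones. For a dualizable object $D$, put
\[
\Fr(D)={\rm Im}\Big((D^{\otimes p})^{S_p}\to(D^{\otimes p})_{S_p}\Big),
\]
where $S_p$ is the symmetric group. This construction is functorial and commutes with $\Phi$. In a local basis $(e_i)$ of $D$, the orbit sum of a monomial maps to a multinomial coefficient times that monomial. The coefficient is divisible by $p$ unless the monomial is some $e_i^p$. So $\Fr(D)\subseteq\Sym^pD$ is spanned by the $p$-th powers of sections, and a Higgs field or a connection kills these. Thus $\Fr(D)$ is the pullback of $D$ by the absolute Frobenius morphism, with the zero Higgs field or the canonical connection.

On either side, let $\mathcal{Z}$ be the full subcategory of quotients of objects $\Fr(D)$. Every coherent sheaf on $X'$ is a quotient of a direct sum of $p$-th powers of line bundles. Hence $\mathcal{Z}$ consists of all sheaves with zero Higgs field on one side and, by Theorem \ref{thm_descent}, of all flat sheaves with zero $p$-curvature on the other. It follows that $\Phi$ induces an autoequivalence of the category of coherent sheaves on $X'$. In particular it permutes the simple objects, which are the residue fields $k(x)$ of the closed points.

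Consider $E=\cO_{X'}\oplus\Omega_{X'}$ with the Higgs field $\theta_v(f,\omega)=(\omega(v),0)$. It is an extension of $(\Omega_{X'},0)$ by $(\cO_{X'},0)$. Therefore $V=\Phi(E)$ fits into a horizontal exact sequence
\begin{equation}\label{eq_extension}
0\to\cO_X\to V\to F^*M\to0,
\end{equation}
where $M$ is a vector bundle on $X'$ and the outer terms carry their canonical connections. The $p$-curvature of $V$ is given by an $\cO_{X'}$-linear map $\gamma:M\to\Omega_{X'}$.

We claim that $\gamma$ is an isomorphism. Let $x\in X'$ be a closed point, and choose $y$ with $\Phi(k(y))\cong F^*k(x)$. The object $E\otimes k(y)$ has length $\dim X+1$, and its largest subobject in $\mathcal{Z}$ has length one. The same is then true of $V\otimes F^*k(x)$. The first property shows that $M$ has rank $\dim X$. The largest subobject of $V\otimes F^*k(x)$ in $\mathcal{Z}$ is the preimage of $F^*\ker(\gamma\otimes k(x))$, so the second property shows that $\gamma\otimes k(x)$ is injective. This proves the claim.

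The surjection $\Fr(E)\to\Fr(\Omega_{X'})$ splits in $\HIG(X')$, since the Higgs fields are zero and $E$ is a direct sum as a sheaf. Hence $\Fr(V)\to\Fr(F^*M)$ has a horizontal section. By Theorem \ref{thm_descent}, the pullback of \eqref{eq_extension} under the projection $X'\to X$ splits. This projection is an isomorphism of schemes, so $V\cong\cO_X\oplus F^*M$ as an $\cO_X$-module. In such a splitting,
\[
\nabla(0,1\otimes e)=(\xi(e),0)\qquad(e\in M)
\]
for an $\cO_{X'}$-linear map $\xi:M\to F_*\Omega_X$. Integrability says that $\xi$ takes values in $Z^1$. Applying $\nabla_{\partial_i}$ a further $p-1$ times, we find that $\gamma=-C\circ\xi$. Thus $-\xi\circ\gamma^{-1}$ is a section of $C$, and $X$ is Frobenius liftable by Theorem \ref{thm_NS}. This completes the proof of Theorem \ref{thm_liftable}. \qed

\subsection{Principal bundles}

\begin{cor}\label{cor_G}
Suppose that $X$ is Frobenius liftable. For every linear algebraic group $G$ over $k$, the category of $G$-Higgs bundles on $X'$ is equivalent to the category of flat $G$-bundles on $X$. These equivalences commute with extension of the structure group along every homomorphism $G\to G'$.
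\end{cor}

\begin{proof}
A $G$-Higgs bundle (resp. flat $G$-bundle) is the same as an exact $k$-linear symmetric monoidal functor from the finite dimensional representations of $G$ to Higgs bundles (resp. flat bundles). The equivalence $\Phi$ of Theorem \ref{thm_liftable} and its inverse are exact, $k$-linear and symmetric monoidal, and they preserve local freeness. So composition with $\Phi$ gives the required equivalence. Extension of the structure group is precomposition with the restriction of representations, and this commutes with composition with $\Phi$.
\end{proof}

\end{document}
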